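\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\per}[1]{[\![\,#1\,]\!]}
\def\rd{{\rm d}}
\def\rG{{\rm G}}
\def\tr{{\rm tr}}
\def\GL{{\rm GL}(n,{\mathbb C})}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\S{\Sigma}
\def\X{\Xi}
\def\ep{\varepsilon}
\def\pd{\partial}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\E{{\mathcal E}}
\def\CS{{\mathcal C}{\mathcal S}}
\def\cm{{\mathfrak m}}
\def\tA{{\tilde A}}
\def\hY{{\hat Y}}
\def\hS{{\hat\Sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Anti-self-dual instantons with Lagrangian boundary conditions:
Bubbling via hole filling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wehrheim's energy quantization and removable singularity theorems for anti-self-dual instantons on $\H^2\times\S$ whose boundary slices extend to flat connections on a handle body. Both follow from one estimate: If the energy near a boundary slice is less than $8\pi^2$, then the curvature is bounded in $L^p$ for some $p>2$, whether or not the instanton is defined on the slice itself. This estimate is obtained by hole filling from an isoperimetric inequality on half discs.
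\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the bubbling analysis behind the instanton Floer homology of $3$-manifolds with boundary \cite{SW}. The trajectories of that theory are anti-self-dual connections whose restrictions to the boundary slices lie in a Lagrangian submanifold of the space of connections over a surface $\S$. Their elliptic theory \cite{W1} starts from an $L^p$-bound on the curvature with $p>2$, whereas the energy is only the $L^2$-norm. For the Lagrangians that come from handle bodies, Wehrheim \cite{W2} closed this gap with two results: energy quantization, and removal of singularities along a boundary slice.

The proof of energy quantization in \cite{W2}, surveyed in \cite{Wsurvey}, applies a mean value inequality with a nonlinear boundary condition to the slicewise $L^2$-norm of the curvature. This requires Bochner formulas and a pointwise bound on one curvature component, which in turn comes from a rescaling argument and a partial boundary regularity theorem. The removal of singularities builds on all of this, and adds an isoperimetric inequality and a cutoff construction. The boundary condition enters through two extension lemmas, one of which rests on a theorem of Hardt and Lin \cite{HL}. Mrowka and Wehrheim \cite{MW} keep this scheme and reach more general Lagrangians by means of an $L^2$-local slice theorem. A related matching condition is treated in \cite{L,DFL}.

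We show that the isoperimetric inequality, used at all boundary points and all scales, closes the gap by itself. It forces the energy within distance $\delta$ of the boundary to decay like a power of $\delta$. The classical interior estimate for instantons then gives an $L^p$-bound with $p>2$, and both theorems follow. No mean value inequality at the boundary, no rescaling limit, and no cutoff of the connection is needed. The two extension lemmas are replaced by one explicit averaging formula.

\medskip

We use the local model of \cite{W2}. Let $\H^2=\{(s,t)\in\R^2\,|\,t\geq0\}$, let $D_r(x)$ be the intersection of $\H^2$ with the closed disc of radius $r$ about $x$, and write
$$
D_r:=D_r(0),\qquad D_r^*:=D_r\setminus\{0\},\qquad D:=D_{r_0},\qquad D^*:=D_{r_0}^*
$$
for a fixed $r_0>0$. Let $Y$ be a handle body with boundary $\S$. A metric on $D\times\S$ is of {\bf normal type} if it has the form $\rd s^2+\rd t^2+g_{s,t}$ for a smooth family of metrics $g_{s,t}$ on $\S$.

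Let $\rG$ be any compact, connected, simply connected Lie group. We fix an embedding $\rG\subset{\rm U}(n)$ and use the norm $|\xi|^2=\tr(\xi^*\xi)$ on matrices. (Another invariant norm on the Lie algebra would only change constants.) All bundles are trivial. We write $\cA$, $\cA_{\rm flat}$, $\cG$ for the smooth connections, flat connections, and gauge transformations, and $\cA^{k,p}$, $\cG^{k,p}$ for the Sobolev versions. For $p>2$ the Lagrangian $\cL_Y\subset\cA^{0,p}(\S)$ is the $L^p$-closure of
$$
\cL:=\bigl\{\tA|_\S \;\big|\; \tA\in\cA_{\rm flat}(Y)\bigr\}.
$$
By \cite[Lemma~4.6]{WC} it consists of the connections $u^*A$ with $A\in\cL$ and $u\in\cG^{1,p}(\S)$. If $u^*A$ is smooth, then $u$ is smooth, and it extends over $Y$ because $\pi_1(\rG)=\pi_2(\rG)=0$. So the smooth elements of $\cL_Y$ are exactly those of $\cL$, for every $p$. The boundary value problem is
\begin{equation}\label{bvp}
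F_\X+*F_\X=0,\qquad \X|_{(s,0)\times\S}\in\cL_Y ,
\end{equation}
where the second condition is imposed on every boundary slice in the domain of $\X$. Like \cite{W2}, we take its subcritical theory as given. Interiors are taken relative to $\H^2$.

\begin{thm}{\bf (Regularity and compactness) \cite[Thms~A,~B]{W1}}\label{thm ell}\\
Let $p>2$ and $X={\rm int}(D_R)\times\S$.
\begin{enumerate}
\item[(i)] If $\X\in\cA^{1,p}_{\rm loc}(X)$ solves (\ref{bvp}) for a metric of normal type, then $u^*\X$ is a smooth solution for some $u\in\cG^{2,p}_{\rm loc}(X)$.
\item[(ii)] Let $\X^\nu\in\cA(X)$ solve (\ref{bvp}) for a $\cC^\infty$-convergent sequence of metrics of normal type, and let $\|F_{\X^\nu}\|_{L^p(X)}$ be bounded. Then, up to gauge, a subsequence converges with all derivatives on compact subsets of $X$.
\end{enumerate}
\end{thm}

The next two theorems are the main results of \cite{W2}. We prove them in sections~\ref{quantization} and~\ref{singularity}. The proof also gives an explicit quantum: For $\rG={\rm SU}(2)\subset{\rm U}(2)$ the number $8\pi^2$ is the energy of an instanton of charge one. (For Floer trajectories, an energy gap of this size is obtained in \cite{SW} from monotonicity.)

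\begin{thm}{\bf (Energy quantization)}\label{thm A}\\
Let $\cm$ be a $\cC^\infty$-compact set of metrics of normal type on $D\times\S$, and let $0<\ep_0<8\pi^2$. Let $\X^\nu\in\cA(D\times\S)$ solve (\ref{bvp}) for metrics $g^\nu\in\cm$, and assume that
$$
\sup_\nu\|F_{\X^\nu}\|_{L^\infty(D_\delta\times\S)}=\infty\qquad\text{for every }\delta>0 .
$$
Then along a subsequence there are points $x^\nu\to0$ in $D$ and radii $\ep^\nu\to0$ with
$$
\int_{D_{\ep^\nu}(x^\nu)\times\S}|F_{\X^\nu}|^2>\ep_0 .
$$
\end{thm}

\begin{thm}{\bf (Removal of singularities)}\label{thm B}\\
Fix a metric of normal type on $D\times\S$, and let $\X\in\cA(D^*\times\S)$ solve (\ref{bvp}) with $\int_{D^*\times\S}|F_\X|^2<\infty$. Then for some $u\in\cG(D^*\times\S)$ the connection $u^*\X$ is the restriction of a smooth solution of (\ref{bvp}) on $D\times\S$.
\end{thm}

Both are consequences of the following estimate, which is proven in section~\ref{quantization}. For a connection $\X$ on $D_R^*\times\S$ and $\Omega\subset D_R$ we write
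$$
f(s,t):=\|F_\X(s,t,\cdot)\|_{L^2(\S,g_{s,t})},\qquad
\E(\Omega):=\int_\Omega f^2=\int_{(\Omega\setminus\{0\})\times\S}|F_\X|^2 .
$$

\begin{thm}{\bf ($L^p$-estimate)}\label{thm Lp}\\
Let $\cm$ and $\ep_0$ be as in theorem~\ref{thm A}. There is an exponent $p>2$, and for each $0<R\leq r_0$ there are constants $0<\rho<R$ and $C_R$, such that the following holds. If $\X\in\cA(D_R^*\times\S)$ solves (\ref{bvp}) for a metric in $\cm$ and $\E(D_R)\leq\ep_0$, then
$$
\|F_\X\|_{L^p(D_\rho^*\times\S)}\leq C_R .
$$
\end{thm}

The boundary condition enters this estimate only through the next lemma, which is proven in section~\ref{isoperimetric}. For $x\in\pd\H^2$ let $S_r(x)\subset\H^2$ be the semicircle of radius $r$ about $x$.

\begin{lem}{\bf (Isoperimetric inequality)}\label{lem iso}\\
There is a constant $C$, depending only on $Y$, $\rG$, $\cm$, and $\ep_0$, such that every $\X$ as in theorem~\ref{thm Lp} satisfies
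$$
\E(D_r(x))\leq C\biggl(\int_{S_r(x)}f\biggr)^2
$$
for all $x\in\pd\H^2$ and $0<r<R-|x|$ with $r\neq|x|$.
\end{lem}

It rests on an extension lemma, proven in section~\ref{extension}. We allow complex gauge transformations, acting by the usual formula $u^*A=u^{-1}Au+u^{-1}\rd u$. They suffice for our purpose and save us from projecting to $\rG$.

\begin{lem}\label{lem ext}
There are constants $\eta_0>0$ and $C$ such that the following holds. Let $\tA_0,\tA_1\in\cA_{\rm flat}(Y)$ have boundary values $A_0,A_1$ with $\eta:=\|A_1-A_0\|_{L^2(\S)}\leq\eta_0$. Then there is a Lipschitz map $u:Y\to\GL$ with $u|_\S=1$ and
$$
\|u^*\tA_1-\tA_0\|_{L^3(Y)}\leq C\eta .
$$
\end{lem}

Several of the ideas are borrowed. The $L^2$--$L^3$ extension estimate, and its use for a Chern--Simons isoperimetric inequality through the cubic identity (\ref{cubic}), are due to Wehrheim \cite{W2}. There the inequality is applied only at the singular point, and only after the mean value inequalities have shown that the paths in question are short. Working modulo $8\pi^2$ makes that step unnecessary. The observation that averages of a map with small critical energy stay near the target is due to Schoen and Uhlenbeck \cite{SU}; see also \cite{BN}. Hole filling is due to Widman \cite{Wi}, and the self-improvement of reverse H\"older inequalities to Gehring \cite{Ge}. We do not treat the more general Lagrangians of \cite{MW}, nor the remark in \cite{W2} on interior slices.

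Apart from theorem~\ref{thm ell} and the above description of $\cL_Y$, we use two classical theorems of Uhlenbeck, stated where they are needed, and textbook facts. No result of \cite{W2} or \cite{MW} is used. The letter $C$ denotes constants that depend only on $Y$, $\rG$, $\cm$, and $\ep_0$.

\section{Energy quantization}\label{quantization}

In this section we deduce theorems~\ref{thm Lp} and~\ref{thm A} from lemma~\ref{lem iso}. The first step is a decay estimate for the energy in the strips
$$
Q_\delta:=[-\tfrac R4-\delta,\tfrac R4+\delta]\times[0,\delta]\subset{\rm int}(D_R),\qquad 0<\delta\leq\tfrac R4 .
$$

\begin{lem}\label{lem strip}
There are constants $\beta>0$ and $C$ such that every $\X$ as in theorem~\ref{thm Lp} satisfies $\E(Q_\delta)\leq C(\delta/R)^\beta$ for all $0<\delta\leq R/4$.
\end{lem}

\noindent{\bf Proof:}
Let $\delta\leq R/12$ and consider the points $x_j=(j\delta,0)$ with $j\in\Z$ and $|j\delta|\leq R/4+\delta$. The half discs $D_\delta(x_j)$ cover $Q_{\delta/2}$. The half discs $D_{2\delta}(x_j)$ lie in $Q_{3\delta}$, and no point belongs to more than five of them.

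Lemma~\ref{lem iso} gives $\E(D_\delta(x_j))^{1/2}\leq C\int_{S_r(x_j)}f$ for almost all $r\in[\delta,2\delta]$. Integrating over $r$ yields the reverse H\"older inequality
$$
\E(D_\delta(x_j))\leq C\delta^{-2}\biggl(\int_{D_{2\delta}(x_j)}f\biggr)^2 .
$$
Split the last integral at the height $t=\kappa\delta$, where $0<\kappa\leq\frac12$. The lower part has area at most $4\kappa\delta^2$, so by the Cauchy--Schwarz inequality
$$
\E(D_\delta(x_j))\leq C\kappa\,\E(D_{2\delta}(x_j))+C\,\E\bigl(D_{2\delta}(x_j)\cap\{t>\kappa\delta\}\bigr).
$$
Summing over $j$ gives a constant $K\geq1$, independent of $\kappa$, with
$$
\E(Q_{\kappa\delta})\leq\E(Q_{\delta/2})\leq K\kappa\,\E(Q_{3\delta})+K\bigl(\E(Q_{3\delta})-\E(Q_{\kappa\delta})\bigr).
$$
Now choose $\kappa=\frac1{2K}$ and add $K\E(Q_{\kappa\delta})$ to both ends of this inequality. Then
$$
\E(Q_{\kappa\delta})\leq\frac{2K+1}{2K+2}\,\E(Q_{3\delta}) .
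$$
Iteration, starting from $\E(Q_{R/4})\leq\ep_0$, proves the lemma with $\beta$ defined by $(\kappa/3)^\beta=\frac{2K+1}{2K+2}$.
\QED

We combine this with Uhlenbeck's interior estimate (\cite[Thm~3.5]{U1}; see also \cite[Sections~2.3,~4.4]{DK}): There are constants $\ep_1,\rho_1>0$ and $C$, uniform for the metrics in $\cm$, such that an anti-self-dual connection on a geodesic ball $B_r(y)$ that does not meet the boundary satisfies
\begin{equation}\label{interior}
|F_\X(y)|^2\leq Cr^{-4}\int_{B_r(y)}|F_\X|^2\qquad\text{if}\quad r\leq\rho_1\quad\text{and}\quad\int_{B_r(y)}|F_\X|^2\leq\ep_1 .
\end{equation}

\noindent{\bf Proof of theorem~\ref{thm Lp}:}
By lemma~\ref{lem strip} we can fix $0<\rho\leq\min(R/8,\rho_1)$, independent of $\X$, such that $\E(Q_{2\rho})\leq\ep_1$. For $\delta\leq\rho$ let
$$
T_\delta:=[-\tfrac R4,\tfrac R4]\times[\tfrac\delta2,\delta]\subset Q_\delta .
$$
The projection to $D$ does not increase distances. So the geodesic ball of radius $\delta/4$ about a point of $T_\delta\times\S$ lies in $(Q_{2\delta}\cap\{t>0\})\times\S$, and (\ref{interior}) gives $|F_\X|\leq C\delta^{-2}$ on $T_\delta\times\S$. With $p:=2+\beta/4$ we obtain
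$$
\int_{T_\delta\times\S}|F_\X|^p\leq C\delta^{-2(p-2)}\E(Q_\delta)\leq CR^{-\beta}\delta^{\beta/2}.
$$
The sets $T_\delta$ with $\delta=2^{-k}\rho$, $k\geq0$, cover $D_\rho\cap\{t>0\}$. Summing over $k$ finishes the proof.
\QED

\noindent{\bf Proof of theorem~\ref{thm A}:}
We claim that for every $0<R\leq r_0$ the energy of $\X^\nu$ on $D_R\times\S$ exceeds $\ep_0$ for infinitely many $\nu$. Otherwise theorem~\ref{thm Lp} bounds $\|F_{\X^\nu}\|_{L^p(D_\rho\times\S)}$ for some $p>2$ and $\rho>0$. By assumption there is a subsequence along which $\|F_{\X^\nu}\|_{L^\infty(D_{\rho/2}\times\S)}\to\infty$ and the metrics converge. Since $|F_{\X^\nu}|$ is gauge invariant, this contradicts theorem~\ref{thm ell}~(ii).

Applying the claim to $R=r_0/k$ for $k=1,2,\ldots$ produces the required subsequence, with $x^\nu=0$.
\QED

\section{Extension of flat connections}\label{extension}

This section proves lemma~\ref{lem ext}. We lift to the universal cover $\hY$ of $Y$, where flat connections are given by maps to $\rG$, and extend the quotient of two such maps from the boundary by averaging. Let $\Gamma$ be the deck group and $\hS:=\pd\hY$. The only property of a handle body that is used here is that $\pi_1(\S)\to\pi_1(Y)$ is onto, so that $\hS$ {\em is connected}.

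Fix a metric on $Y$ that is a product on a collar $\S\times[0,4\tau_0]$, where $4\tau_0$ is less than the injectivity radius of $\S$. Let $d$ be the induced distance on $\hY$ and let $\tau=\tau(x):=d(x,\hS)$, a bounded function. For $x\in\hY\setminus\hS$ and $y\in\hS$ define
$$
k(x,y):=\max\{2\tau(x)-d(x,y),0\},\qquad m(x):=\int_\hS k(x,y)\,\rd y .
$$
The kernel $k$ is $\Gamma$-invariant, bounded by $2\tau$, and $3$-Lipschitz in $x$. It is at least $\tau/2$ on the intrinsic disc of radius $\tau/2$ about a point of $\hS$ nearest to $x$. Hence $m(x)\geq C^{-1}\tau^3$.

For each such $x$ we choose a compact domain $P_x\subset\hS$ that contains all $y\in\hS$ with $d(x,y)<3\tau(x)$, as follows. If $x=(z,\tau)$ lies in the lifted collar with $\tau\leq\tau_0$, let $P_x$ be the geodesic disc of radius $3\tau$ about $z$. The remaining points $x$ lie in the $\Gamma$-translates of one compact set. Since $\hS$ is connected, we can take their $P_x$ to be translates of one compact {\em connected} domain with smooth boundary. In both cases $P_x$ covers each point of $\S$ at most $C$ times, and
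\begin{equation}\label{poincare}
{\rm area}(P_x)\leq C\tau^2,\qquad
\int_{P_x}|w-\bar w|\leq C\tau\int_{P_x}|\rd w| .
\end{equation}
The latter is the Poincar\'e inequality for a smooth matrix valued function $w$ with mean $\bar w$ over $P_x$.

\medskip
\noindent{\bf Proof of lemma~\ref{lem ext}:}
On $\hY$ write $\tA_i=v_i^{-1}\rd v_i$ with smooth maps $v_i:\hY\to\rG$. They satisfy $v_i\circ\gamma=\sigma_i(\gamma)v_i$ for homomorphisms $\sigma_i:\Gamma\to\rG$. The map $w:=v_1v_0^{-1}|_\hS$ then satisfies
\begin{equation}\label{equiv}
w\circ\gamma=\sigma_1(\gamma)\,w\,\sigma_0(\gamma)^{-1},\qquad
|\rd w|=|v_1(A_1-A_0)v_0^{-1}|=|A_1-A_0| .
\end{equation}
Define
$$
W(x):=\frac1{m(x)}\int_\hS k(x,y)\,w(y)\,\rd y,\qquad
H(x):=\tau^{-2}\int_{P_x}|\rd w| .
$$
By (\ref{poincare}) we have $|W(x)-\bar w|\leq C\tau H(x)$, and hence
\begin{equation}\label{osc}
\int_{P_x}|w(y)-W(x)|\,\rd y\leq C\tau^3H(x).
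\end{equation}
We draw two conclusions from this. Firstly, $w$ takes values in $\rG$, so
$$
{\rm dist}(W(x),\rG)\leq\frac1{m(x)}\int_\hS k(x,y)\,|w(y)-W(x)|\,\rd y\leq C\tau H(x).
$$
Secondly, for $x'$ near $x$
$$
W(x')-W(x)=\frac1{m(x')}\int_{P_x}\bigl(k(x',y)-k(x,y)\bigr)\bigl(w(y)-W(x)\bigr)\,\rd y ,
$$
so the locally Lipschitz function $W$ satisfies $|\rd W|\leq CH$ almost everywhere. Since $H\leq C\sup|A_1-A_0|$, it extends to a Lipschitz function on $\hY$. This extension equals $w$ on $\hS$, because $P_{(z,\tau)}$ shrinks to $z$ as $\tau\to0$.

The Cauchy--Schwarz inequality gives $H\leq C\eta/\tau$. So for small $\eta_0$ we have ${\rm dist}(W,\rG)\leq C\eta\leq\frac12$, and $W$ has an inverse of operator norm at most $2$. Since $k$ is $\Gamma$-invariant, $W$ has the same equivariance (\ref{equiv}) as $w$. Therefore
$$
u:=v_1^{-1}Wv_0
$$
descends to a Lipschitz map $Y\to\GL$ with $u|_\S=1$. Moreover
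$$
u^*\tA_1-\tA_0=(Wv_0)^{-1}\rd(Wv_0)-v_0^{-1}\rd v_0=v_0^{-1}(W^{-1}\rd W)v_0 ,
$$
so $|u^*\tA_1-\tA_0|\leq CH$.

It remains to integrate this bound. For $\tau>\tau_0$ we have $H\leq C\eta$. For $\tau\leq\tau_0$ we have $H(z,\tau)\leq C\min\{M(z),\eta/\tau\}$, where $M$ is the Hardy--Littlewood maximal function of $|A_1-A_0|$ on $\S$. Now
$$
\int_0^\infty\min\{M,\eta/\tau\}^3\,\rd\tau=\tfrac32\,\eta M^2 ,
$$
and $\|M\|_{L^2(\S)}\leq C\eta$ by the maximal theorem. Hence $\int_Y|u^*\tA_1-\tA_0|^3\leq C\eta^3$.
\QED

\section{The isoperimetric inequality}\label{isoperimetric}

In this section we prove lemma~\ref{lem iso}. For $a\in\R$ let
$$
\per{a}:={\rm dist}(a,8\pi^2\Z).
$$
This function is subadditive and bounded by $4\pi^2$. For a smooth, flat, matrix valued $1$-form $\tA$ on $Y$ put $c(\tA):=\frac13\int_Y\tr(\tA^3)$, where powers are wedge products. For each $A\in\cL$ we choose any extension $\tA\in\cA_{\rm flat}(Y)$ and set $c(A):=c(\tA)\in\R$. No continuity of this choice is needed.

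\begin{lem}\label{lem c}
For all $A_0,A_1\in\cL$
$$
\per{c(A_1)-c(A_0)-{\textstyle\int_\S}\tr(A_0\wedge A_1)}\leq C\|A_1-A_0\|_{L^2(\S)}^2 .
$$
\end{lem}

\noindent{\bf Proof:}
Let $B_0,B_1$ be smooth, flat, matrix valued $1$-forms on $Y$. Then $\rd B_i=-B_i^2$, so $\rd\,\tr(B_0\wedge B_1)=\tr(B_0\wedge B_1^2)-\tr(B_0^2\wedge B_1)$. Expanding the cube and using Stokes' theorem gives
\begin{equation}\label{cubic}
\tfrac13\int_Y\tr\bigl((B_1-B_0)^3\bigr)=c(B_1)-c(B_0)-\int_\S\tr(B_0\wedge B_1).
\end{equation}

Let $\tA_0,\tA_1$ be the chosen extensions, and let $u:Y\to\GL$ be smooth and equal to $1$ near $\S$. Then $u^*\tA_1$ is conjugate to $\tA_1-B$, where $B=-\rd u\,u^{-1}$ is flat and vanishes near $\S$. So (\ref{cubic}) gives
$$
c(u^*\tA_1)-c(\tA_1)=-c(B)=\tfrac13\int_Y\tr\bigl((u^{-1}\rd u)^3\bigr)\in8\pi^2\Z .
$$
Here we extend $u$ by $1$ to the double of $Y$ and use the standard fact that the closed form $\frac1{24\pi^2}\tr((u^{-1}\rd u)^3)$ on $\GL$ has integral periods. A second application of (\ref{cubic}) now shows that
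\begin{equation}\label{congr}
\tfrac13\int_Y\tr\bigl((u^*\tA_1-\tA_0)^3\bigr)\;\in\; c(A_1)-c(A_0)-\int_\S\tr(A_0\wedge A_1)+8\pi^2\Z .
\end{equation}
This remains true for Lipschitz maps $u$ with $u|_\S=1$. Indeed, cutting off $u-1$ near $\S$ and mollifying approximates $u$, uniformly and in $W^{1,3}$, by maps of the previous kind.

If $\eta=\|A_1-A_0\|_{L^2(\S)}\leq\eta_0$, then the map from lemma~\ref{lem ext} makes the left hand side of (\ref{congr}) at most $C\eta^3\leq C\eta_0\eta^2$ in absolute value. If $\eta>\eta_0$, then the claim follows from $\per{\cdot}\leq4\pi^2$.
\QED

For a smooth path $A:[a,b]\to\cA(\S)$ with endpoints in $\cL$ define the Chern--Simons action and the length by
$$
\CS(A):=c(A(b))-c(A(a))-\int_a^b\!\!\int_\S\tr(A\wedge\dot A)\,\rd\theta,\qquad
\ell(A):=\int_a^b\|\dot A\|_{L^2(\S)}\,\rd\theta .
$$

\begin{lem}\label{lem path}
Every such path satisfies $\per{\CS(A)}\leq C\ell(A)^2$. If the whole path lies in $\cL$, then $\per{\CS(A)}=0$.
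\end{lem}

\noindent{\bf Proof:}
Since $\tr(A(a)\wedge A(a))=0$, we have
$$
\int_a^b\!\!\int_\S\tr(A\wedge\dot A)\,\rd\theta
=\int_\S\tr\bigl(A(a)\wedge A(b)\bigr)+\int_a^b\!\!\int_\S\tr\bigl((A-A(a))\wedge\dot A\bigr)\,\rd\theta .
$$
The last term is bounded by $\ell(A)^2$, so the first claim follows from lemma~\ref{lem c}. A path in $\cL$ can be cut into $N$ pieces of equal length, each with endpoints in $\cL$. Since $\CS$ is additive, $\per{\CS(A)}\leq NC(\ell(A)/N)^2$, which tends to $0$ as $N\to\infty$.
\QED

\noindent{\bf Proof of lemma~\ref{lem iso}:}
If $r<|x|$, let $\Omega:=D_r(x)$. If $r>|x|$, let $\Omega$ be the closure of $D_r(x)\setminus D_\delta$ for some $0<\delta<r-|x|$. In both cases $\X$ is smooth on $\Omega\times\S$, and $\pd\Omega$ consists of segments in $\pd\H^2$ and one or two disjoint semicircles.

Parametrize $\pd\Omega$ by arc length $\theta$ and write $\X|_{\pd\Omega\times\S}=A(\theta)+\Phi(\theta)\,\rd\theta$. We may assume that $\Phi=0$ on the semicircles. To achieve this, take polar coordinates about the centre of each semicircle and apply the gauge transformation that solves $\pd_\phi u=-\chi\,\X(\pd_\phi)u$ with $u|_{\phi=0}=1$. Here $\chi$ is a radial cutoff function that equals $1$ on the semicircle and is supported close to it. In this gauge $\dot A$ is a component of $F_\X$ along the semicircles, so $\|\dot A\|_{L^2(\S)}\leq Cf$ there.

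By anti-self-duality $|F_\X|^2\,\rd{\rm vol}=\tr(F_\X\wedge F_\X)$. Stokes' theorem and an integration by parts on $\S$ give
$$
\E(\Omega)=\int_{\pd\Omega\times\S}\tr\bigl(\X\wedge\rd\X+\tfrac23\X^3\bigr)
=\int_{\pd\Omega}\int_\S\tr\bigl(2\Phi F_A-A\wedge\dot A\bigr)\,\rd\theta .
$$
The term $\Phi F_A$ vanishes, since $\Phi=0$ on the semicircles and $F_A=0$ on the segments. So $\E(\Omega)$ is the sum of the actions $\CS$ of the segments and semicircles, because the values of $c$ at the corners cancel. By lemma~\ref{lem path} the segments contribute multiples of $8\pi^2$, and
$$
\per{\E(\Omega)}\leq C\biggl(\int_{S_r(x)}f\biggr)^2+C\biggl(\int_{S_\delta(0)}f\biggr)^2 ,
$$
where the last term is present only if $r>|x|$. In that case it is at most $C\delta\int_{S_\delta(0)}f^2$. This tends to zero along some sequence $\delta\to0$, since $f^2$ is integrable and $1/\delta$ is not. Also $\E(\Omega)\to\E(D_r(x))$ as $\delta\to0$. So in both cases
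$$
\per{\E(D_r(x))}\leq C\biggl(\int_{S_r(x)}f\biggr)^2 .
$$
Finally, $0\leq\E(D_r(x))\leq\ep_0<8\pi^2$, and $a\leq\max\{1,\frac{\ep_0}{8\pi^2-\ep_0}\}\per{a}$ for all $a\in[0,\ep_0]$.
\QED

\section{Removal of singularities}\label{singularity}

This section proves theorem~\ref{thm B}. The singular slice lies in the boundary, so a translation in $t$ moves it out of the domain. We can then apply Uhlenbeck's weak compactness theorem (\cite[Thm~1.5]{U2}, \cite[Thm~A]{Wbook}): On a compact $4$-manifold, possibly with boundary, a sequence of $W^{1,p}$-connections with $L^p$-bounded curvature, $p>2$, has a subsequence that converges weakly in $W^{1,p}$ after gauge transformations in $\cG^{2,p}$. This theorem does not require the connections to solve an equation.

\medskip
\noindent{\bf Proof of theorem~\ref{thm B}:}
Since the energy is finite, $\E(D_R)\leq4\pi^2$ for some $R>0$. So theorem~\ref{thm Lp} gives $F_\X\in L^p(D_\rho^*\times\S)$ for some $p>2$ and $\rho>0$. We use this exponent in the definition of $\cL_Y$.

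\medskip
\noindent{\bf Step 1:} {\it Near the singular slice, $\X$ is gauge equivalent to a $W^{1,p}$-connection.}

Choose a compact domain $U$ with smooth boundary such that $D_{\rho/4}\subset U\subset D_{\rho/2}$, and let $U^*:=U\setminus\{0\}$. For $0<h\leq\rho/2$ the translates
$$
\X_h(s,t,z):=\X(s,t+h,z)
$$
are smooth on all of $U\times\S$, and their curvatures are bounded in $L^p$. Hence there are $h_i\to0$ and $u_i\in\cG^{2,p}(U\times\S)$ such that $\X_i':=u_i^*\X_{h_i}$ converges weakly to some $\X'\in\cA^{1,p}(U\times\S)$.

On compact subsets of $U^*\times\S$ we have $\X_{h_i}\to\X$ smoothly. In view of the embedding $W^{1,p}\subset L^{2p}$, the identity
$$
\rd u_i=u_i\X_i'-\X_{h_i}u_i
$$
bounds $u_i$ on such sets, first in $W^{1,2p}$ and then in $W^{2,p}$. A subsequence therefore converges, weakly in $W^{2,p}_{\rm loc}$ and locally uniformly, to some $u\in\cG^{2,p}_{\rm loc}(U^*\times\S)$. Passing to the limit in the identity gives $u^*\X=\X'$ on $U^*\times\S$.

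\medskip
\noindent{\bf Step 2:} {\it The connection $\X'$ solves (\ref{bvp}) on ${\rm int}(D_{\rho/4})\times\S$.}

By step~1 it is anti-self-dual almost everywhere. Since $p>2=\dim U$, the Sobolev embedding shows that $(s,t)\mapsto\X'|_{(s,t)\times\S}$ is continuous from $U$ to $\cA^{0,p}(\S)$, and that $(s,t)\mapsto u(s,t,\cdot)$ is continuous from $U^*$ to $\cG^{1,p}(\S)$. So $u^*\X=\X'$ holds on each slice over $U^*$. As $\cL_Y$ is gauge invariant, $\X'|_{(s,0)\times\S}\in\cL_Y$ for $s\neq0$. As $\cL_Y$ is closed, the same holds for $s=0$.

\medskip
\noindent{\bf Step 3:} {\it Smoothness.}

By theorem~\ref{thm ell}~(i) there is $u'\in\cG^{2,p}_{\rm loc}({\rm int}(D_{\rho/4})\times\S)$ such that $\X'':=u'^*\X'$ is a smooth solution of (\ref{bvp}). Away from the singular slice, the continuous map $v:=uu'$ satisfies $\rd v=v\X''-\X v$, so it is smooth there.

To obtain a gauge transformation on all of $D^*\times\S$, choose a smooth function $\lambda:(0,r_0]\to(0,\rho/5]$ with $\lambda(r)=r$ for small $r$, and set $\tilde v(r,\phi,z):=v(\lambda(r),\phi,z)$ in polar coordinates. Then $\tilde v\in\cG(D^*\times\S)$, and $\tilde v^*\X$ solves (\ref{bvp}) and agrees with $\X''$ near the singular slice. Hence it extends to a smooth solution on $D\times\S$.
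\QED

\end{document}
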